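\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On the relation between Differential Privacy and Gentleness for Entangled Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A measurement of a quantum database is differentially private if altering a single register has little effect on the probability of any outcome.

A measurement is gentle if, whatever the outcome, it leaves the state close to what it was. Aaronson and Rothblum (STOC 2019) proved that an $\epsilon$-private measurement of $n$ registers is $O(\epsilon\sqrt n)$-gentle on product states, provided that it measures the registers separately. They asked whether this proviso can be dropped.

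In this paper we settle the question. When privacy is required on product states only, as in their formulation, the answer is negative. There is an explicit measurement of $n$ qubits with $\epsilon=2^{-\Omega(n)}$ all of whose implementations cause constant damage. There is also one with $\epsilon=O(\log n/n)$ whose statistics on product states cannot even be approximated without constant damage. The implication fails for LOCC measurements as well. When privacy is required on all states, the answer is positive: every $\epsilon$-private measurement, however entangled, is $\epsilon\sqrt n$-gentle on product states, in every dimension. Both answers are obtained by averaging over the symmetries of the individual registers.
\end{abstract}

\section{Introduction}\label{sec:intro}

A quantum database consists of $n$ registers, one for each individual, and a query is a measurement. Two things can go wrong when a query is answered. The outcome may reveal too much about one register, and the measurement may damage the state, so that later queries receive wrong answers.

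As an example, take $n$ qubits in the state $(|0\rangle+|1\rangle)/\sqrt2$, and ask how many of them are equal to $1$. An exact count is not private. It also collapses the state onto a single Hamming weight, which is far from the original. If instead the count is blurred by noise much larger than $\sqrt n$ before it is read, then the answer is private and the state barely moves. One remedy solves both problems.

Aaronson and Rothblum \cite{AR} showed that this is a general phenomenon. Call a measurement \emph{$\epsilon$-differentially private} ($\epsilon$-d.p.) \cite{DMNS} if altering one register changes the probability of each outcome by a factor of at most $e^\epsilon$. Call it \emph{$\alpha$-gentle} if it can be carried out so that, for each outcome, the state moves by at most $\alpha$ in trace distance. They proved that, on product states, $\alpha$-gentleness for small $\alpha$ implies $O(\alpha)$-d.p. They also proved that $\epsilon$-d.p.\ implies $O(\epsilon\sqrt n)$-gentleness for \emph{product measurements}, in which the registers are measured separately and the results are handed to a private classical algorithm. From this connection they derived a new procedure for shadow tomography.

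The restriction to product measurements excludes the joint measurements that are typical of quantum algorithms, and \cite{AR} poses its removal as an open problem. We consider the following questions. The first three come from \cite{AR}, and the fourth is the natural repair of the first.
\begin{enumerate}
\item If a measurement is $\epsilon$-d.p.\ on product states, is it $O(\epsilon\sqrt n)$-gentle on product states?
\item Is there at least some \emph{other} measurement, with nearly the same outcome probabilities on product states, that is $O(\epsilon\sqrt n)$-gentle on them?
\item Do the answers change for measurements that use only local operations and classical communication (LOCC)? Does the answer to (1) change if the outcome is nearly independent of the product state?
\item Does the answer to (1) change if the measurement is $\epsilon$-d.p.\ on all states, including the entangled ones?
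\end{enumerate}
The answers to (1), (2) and (3) turn out to be negative, and the answer to (4) is positive. So what gentleness needs is not that the measurement be unentangled, but that its privacy extend to entangled databases.

One step of our lower bound draws on the work of Alvim, Andr\'es, Chatzikokolakis and Palamidessi \cite{AACP} on the leakage of classical private mechanisms. They average a channel over the symmetries of the database graph. The average is still private, and it is regular enough to be estimated from the distances in the graph. We use two averages, the second of which follows this idea. Averaging a private measurement over one register at a time preserves its privacy, and gives an upper bound on the damage. Averaging the damage of an arbitrary implementation over all local symmetries gives a formula that depends only on distances in a Hamming graph, and hence a lower bound. Our results are the following.
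\begin{itemize}
\item Every measurement that is $\epsilon$-d.p.\ on all states is $\epsilon\sqrt n$-gentle on product states (Theorem~\ref{thm:positive}). This is optimal up to a constant factor, and it extends to the outputs of shallow circuits.
\item A measurement of $n$ qubits can be $2^{-\Omega(n)}$-d.p.\ on product states and still cause constant damage in every implementation. An LOCC measurement can do so with $\epsilon=O(\log n/n)$ (Theorem~\ref{thm:exact}).
\item There is a measurement that is $O(1/n)$-d.p.\ on product states and cannot be approximated on them without constant damage. The order $1/n$ is the least possible, and for qubits we reach it up to a factor $\log n$. For LOCC measurements with the same privacy, damage $\Omega(n^{-1/4})$ can be unavoidable, far above $\epsilon\sqrt n$ (Theorem~\ref{thm:simulation} and Corollary~\ref{cor:simulation}).
\end{itemize}
Throughout, registers have finite dimension and measurements have finitely many outcomes.

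\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum databases and differential privacy}

A \emph{state} is a positive semidefinite operator of trace $1$ on the tensor product of the $n$ registers. It is a \emph{product state} if it has the form $\rho_1\otimes\dots\otimes\rho_n$. We write $A\preceq B$ if $B-A$ is positive semidefinite, and $\av{A}_\psi=\langle\psi|A|\psi\rangle$ for a unit vector $\psi$.

A \emph{measurement} is a family $M=(E_y)$ of positive semidefinite operators with sum $I$. On the state $\rho$ it gives the outcome $y$ with probability $\tr(E_y\rho)$. Two states are \emph{adjacent}, written $\rho\sim\sigma$, if one is obtained from the other by a quantum channel acting on a single register. Two product states are thus adjacent exactly when they differ in at most one factor.

\begin{definition}[\cite{AR}]
$M$ is \emph{$\epsilon$-d.p.} on a set of states if
\[
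\tr(E_y\rho)\le e^\epsilon\tr(E_y\sigma)
\]
for all outcomes $y$ and all $\rho\sim\sigma$ in the set. It is \emph{$\epsilon$-trivial} on the set if the inequality holds for all pairs in the set, adjacent or not.
\end{definition}

The LOCC measurements in this paper are of the simplest kind. A basis is chosen for each qubit using shared randomness, the qubits are measured separately, and the results are processed classically.

\subsection{Implementations and gentleness}

An \emph{implementation} of $M$ is a family of completely positive maps
\[
\calk_y(\rho)=\sum_l K_{y,l}\,\rho\,K_{y,l}^\dagger,\qquad \sum_l K_{y,l}^\dagger K_{y,l}=E_y,
\]
from the $n$ registers to themselves. The state after outcome $y$ is $\calk_y(\rho)/\tr(E_y\rho)$. This covers the use of ancillas and of corrections that depend on the outcome. The \emph{canonical} implementation is $\calk_y(\rho)=\sqrt{E_y}\,\rho\sqrt{E_y}$.

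\begin{definition}[\cite{AR}]
An implementation is \emph{$\alpha$-gentle} on a set of states if, for all $y$ and all $\rho$ in the set,
\begin{equation}\label{eq:gentle}
\tfrac12\bigl\|\calk_y(\rho)-\tr(E_y\rho)\,\rho\bigr\|_1\le\alpha\,\tr(E_y\rho).
\end{equation}
A measurement is $\alpha$-gentle if it has such an implementation.
\end{definition}

We use two standard facts about the trace distance $\frac12\|\rho-\sigma\|_1$. It does not increase when a subsystem is discarded, and for pure states with unit vectors $u,v$ it equals $\sqrt{1-|\langle u|v\rangle|^2}$.

\section{Register symmetries}\label{sec:symmetries}

This section introduces the two averages on which the paper rests, and the operators from which the counterexamples are built.

The first average concerns one register. Fix a product state $\rho=\rho_1\otimes\dots\otimes\rho_n$, and let $\Phi_i$ be the dual of the channel that replaces register $i$ by $\rho_i$:
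\[
\Phi_i(A)=\tr_i\bigl((\rho_i\otimes I)A\bigr)\otimes I_i .
\]
If $\rho_i$ is maximally mixed, this is the average of $UAU^\dagger$ over the unitaries $U$ of register $i$. In general the maps $\Phi_i$ are linear, preserve $\preceq$, fix $I$, and commute with each other. Moreover,
\begin{equation}\label{eq:phi}
\Phi_i(BAB)=B\,\Phi_i(A)\,B,\qquad \Phi_n\cdots\Phi_1(A)=\tr(A\rho)\,I,
\end{equation}
where $B$ is any operator that acts as the identity on register $i$.

The second average concerns a system of $q$ qubits, of dimension $D=2^q$. Put $\tau(A)=\tr(A)/D$ and $\|A\|_\tau^2=\tau(A^\dagger A)$. The \emph{Pauli strings} $P\in\{I,X,Y,Z\}^{\otimes q}$ form an orthonormal basis for this norm. They are also the vertices of a Hamming graph, namely the database graph of \cite{AACP} for $q$ individuals and four values. Let $|P|$ be the distance from $P$ to the identity string. For $A=\sum_Pa_PP$, let $w_d(A)=\sum_{|P|=d}|a_P|^2$ be the mass of $A$ at distance $d$.

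We call a tensor product of one-qubit unit vectors a \emph{product vector}. The group of one-qubit rotations acts transitively on the corresponding states, and $\Ex$ denotes the invariant average, in which the factors of $\psi$ are independent and uniformly distributed. Let $\Pi_\psi=I-|\psi\rangle\langle\psi|$. After averaging, only the distances matter.

\begin{proposition}\label{prop:distance}
For every operator $A$,
\[
\Ex\|A\psi\|^2=\|A\|_\tau^2=\sum_d w_d(A),\qquad \Ex\,|\av{A}_\psi|^2=\sum_d\frac{w_d(A)}{3^d}.
\]
In particular, if $\tr A=0$ then $\Ex\,|\av{A}_\psi|^2\le\frac13\|A\|_\tau^2$ and $\Ex\|\Pi_\psi A\psi\|^2\ge\frac23\|A\|_\tau^2$.
\end{proposition}

\begin{proof}
For one qubit, $(\av X,\av Y,\av Z)$ is uniform on the unit sphere. Its coordinates have mean $0$, are uncorrelated, and have second moment $1/3$. Hence $\Ex[\av P_\psi\av Q_\psi]$ is $3^{-|P|}$ if $P=Q$, and $0$ otherwise. This gives the second identity. Taking $Q=I$ shows that $\Ex\av B_\psi=\tau(B)$ for all $B$, and $B=A^\dagger A$ gives the first. Finally, $\tr A=0$ means $w_0(A)=0$, and $\|\Pi_\psi A\psi\|^2=\|A\psi\|^2-|\av A_\psi|^2$. \qed
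\end{proof}

The counterexamples use operators that are large on every state, but have a small expectation on every product state.

\begin{definition}
A \emph{block of order $m$} is a system of registers, each made of qubits, together with an operator $H$ such that:
\begin{itemize}
\item $H=P_1+\dots+P_m$ for distinct Pauli strings $P_j\ne I$;
\item $H^2=mI$;
\item $|\tr(H\rho)|\le1$ for every product state $\rho$ of the registers.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop:blocks}
For every $m$ there is a block of order $m$ with three registers. For every $k\ge1$ there is a block of order $3^k$ with $3k$ one-qubit registers.
\end{proposition}

\begin{proof}
Let $\gamma_1,\dots,\gamma_m$ be pairwise anticommuting Pauli strings on one register, and let $H=\sum_j\gamma_j\otimes\gamma_j\otimes\gamma_j$. The terms of $H$ anticommute, so $H^2=mI$.

For a state $\sigma$ of one register put $u_j=\tr(\gamma_j\sigma)$. The operator $\Gamma=\sum_ju_j\gamma_j$ has square $\|u\|^2I$. Therefore $\|u\|^2=\tr(\Gamma\sigma)\le\|u\|$, that is, $\|u\|\le1$. On a product state the expectation of $H$ is $\sum_ju_ju'_ju''_j$ for three such vectors, and by Cauchy--Schwarz its absolute value is at most $1$.

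For the first claim take $\gamma_j=Z^{\otimes(j-1)}\otimes X\otimes I^{\otimes(m-j)}$. For the second, note that the three conditions are preserved by tensor products, the orders being multiplied. So we can take
\[
H=(X\otimes X\otimes X+Y\otimes Y\otimes Y+Z\otimes Z\otimes Z)^{\otimes k}. \tag*{\qed}
\]
\end{proof}

To a block of dimension $D_0$ we associate the states
\[
\omega_t=\frac{I+tH/m}{D_0}\qquad(-1\le t\le1).
\]
Each $(I\pm P_j)/D_0$ is the uniform mixture of the product eigenvectors of $P_j$ with eigenvalue $\pm1$. Hence \emph{every $\omega_t$ is a mixture of product vectors}. Write $c(\rho)=D\tr(\rho^2)$ for a state of dimension $D$. This quantity is multiplicative under tensor products, and
\begin{equation}\label{eq:omega}
\tr(H\omega_t)=t,\qquad c(\omega_t)=1+t^2/m .
\end{equation}

We also associate to the block, for $0<s\le1/\sqrt m$, the measurement $B_s$ with outcomes $\pm1$ and operators $(I\pm sH)/2$. The measurement $B_{1/\sqrt m}$ is projective. The measurement $B_{1/m}$ is LOCC: choose $j$ uniformly, measure $P_j$ qubit by qubit, and multiply the signs.

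\section{Deriving the relation between privacy and gentleness by averaging}\label{sec:main}

We now prove the two inequalities from which everything else follows. The first says that an operator of a private measurement is almost constant from the point of view of a product state. The second says that a gentle implementation cannot tell the maximally mixed state from any other highly mixed state.

\subsection{Averaging a private measurement}

Let $E\neq0$ be an operator of a measurement that is $\epsilon$-d.p.\ on all states, and fix a product state $\rho$. We transform $E$ into a multiple of the identity in $n$ steps:
\[
E^{(0)}=E,\qquad E^{(i)}=\Phi_i(E^{(i-1)}),\qquad E^{(n)}=\tr(E\rho)\,I .
\]
The first lemma says that privacy survives the averaging.

\begin{lemma}\label{lem:preserve}
For $i=1,\dots,n$ we have $e^{-\epsilon}E^{(i)}\preceq E^{(i-1)}\preceq e^{\epsilon}E^{(i)}$. All the operators $E^{(i)}$ are invertible.
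\end{lemma}

\begin{proof}
Every state $\sigma$ is adjacent to the state obtained by replacing its register $i$ by $\rho_i$. On the latter, $E$ has expectation $\tr(\Phi_i(E)\sigma)$. Since $\sigma$ is arbitrary, privacy gives
\[
e^{-\epsilon}\Phi_i(E)\preceq E\preceq e^\epsilon\Phi_i(E).
\]
Apply $\Phi_{i-1}\cdots\Phi_1$, which preserves the order and commutes with $\Phi_i$. This proves the inequalities. They show that all $E^{(i)}$ have the same kernel as $E^{(n)}$, which is a multiple of $I$. Since $E\ne0$, that kernel is zero. \qed
\end{proof}

The second lemma shows that one step costs only a factor of second order in $\epsilon$. Put $\kappa=2\cosh\epsilon-1$. Comparing power series gives $\kappa\le e^{\epsilon^2}$.

\begin{lemma}\label{lem:step}
For $i=1,\dots,n$ we have $\Phi_i\bigl((E^{(i-1)})^{-1}\bigr)\preceq\kappa\,(E^{(i)})^{-1}$.
\end{lemma}

\begin{proof}
Let $B=(E^{(i)})^{-1/2}$, which acts as the identity on register $i$, and let $W=BE^{(i-1)}B$. By (\ref{eq:phi}), $\Phi_i(W)=I$. By Lemma~\ref{lem:preserve}, the spectrum of $W$ lies in $[e^{-\epsilon},e^\epsilon]$, where $x+1/x\le2\cosh\epsilon$. Therefore $W^{-1}\preceq(2\cosh\epsilon)I-W$, and so $\Phi_i(W^{-1})\preceq\kappa I$. Since $(E^{(i-1)})^{-1}=BW^{-1}B$, another use of (\ref{eq:phi}) gives
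\[
\Phi_i\bigl((E^{(i-1)})^{-1}\bigr)=B\,\Phi_i(W^{-1})\,B\preceq\kappa B^2 . \tag*{\qed}
\]
\end{proof}

\begin{theorem}\label{thm:means}
Let $E\ne0$ be an operator of a measurement that is $\epsilon$-d.p.\ on all states. Then $E$ is invertible, and for every product state $\rho$,
\[
\tr(E\rho)\,\tr(E^{-1}\rho)\le(2\cosh\epsilon-1)^n\le e^{\epsilon^2n}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:step} and induction on $i$, we have $\Phi_i\cdots\Phi_1(E^{-1})\preceq\kappa^i(E^{(i)})^{-1}$. Take $i=n$ and use (\ref{eq:phi}). \qed
\end{proof}

\subsection{Averaging a gentle implementation}

Let $\calk(\rho)=\sum_lK_l\rho K_l^\dagger$ be a completely positive map from a system of qubits to itself, and let $E=\sum_lK_l^\dagger K_l$. We assume that, for every product vector $\psi$,
\begin{equation}\label{eq:beta}
\tfrac12\bigl\|\calk(|\psi\rangle\langle\psi|)-\av E_\psi|\psi\rangle\langle\psi|\bigr\|_1\le\beta .
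\end{equation}
By (\ref{eq:gentle}), each outcome of an implementation that is $\alpha$-gentle on product states satisfies this with $\beta=\alpha\max_\psi\av E_\psi\le\alpha$, the maximum being over product vectors.

We separate the part of each $K_l$ at distance $0$ from the rest. Write $K_l=a_lI+R_l$ with $\tr R_l=0$, and put $R=\sum_l\bar a_lR_l$.

\begin{lemma}\label{lem:near}
Under (\ref{eq:beta}), $\sum_l\|R_l\|_\tau^2\le\frac32\beta$ and $\|R\|_\tau\le2.091\,\beta$.
\end{lemma}

\begin{proof}
Fix $\psi$, and let $\Delta$ be the operator inside the norm in (\ref{eq:beta}). It is Hermitian and traceless, so its positive and negative parts both have trace at most $\beta$. Hence $\tr(\Pi_\psi\Delta)\le\beta$ and $\|\Pi_\psi\Delta\psi\|\le\beta$. Since $\Pi_\psi K_l\psi=\Pi_\psi R_l\psi$, these inequalities read
\begin{equation}\label{eq:two}
\sum_l\|\Pi_\psi R_l\psi\|^2\le\beta,\qquad
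\Bigl\|\sum_l\overline{\bigl(a_l+\av{R_l}_\psi\bigr)}\,\Pi_\psi R_l\psi\Bigr\|\le\beta .
\end{equation}
Averaging the first one and using Proposition~\ref{prop:distance}, we get $\frac23\sum_l\|R_l\|_\tau^2\le\beta$. This is the first claim. By the same proposition it implies $\Ex\sum_l|\av{R_l}_\psi|^2\le\beta/2$.

The triangle inequality and Cauchy--Schwarz, applied to (\ref{eq:two}), give
\[
\|\Pi_\psi R\psi\|\le\beta+\sqrt\beta\,\Bigl(\sum_l|\av{R_l}_\psi|^2\Bigr)^{1/2}.
\]
Take the root mean square over $\psi$. Since $R$ is traceless, Proposition~\ref{prop:distance} yields $\sqrt{2/3}\,\|R\|_\tau\le(1+1/\sqrt2)\beta$, which implies the second claim. \qed
\end{proof}

\begin{theorem}\label{thm:rigid}
Assume (\ref{eq:beta}). Then every state $\rho$ with $c(\rho)\le e$ satisfies
\[
\tr(E\rho)\ge\tau(E)-7\beta .
\]
\end{theorem}

\begin{proof}
Let $a=\sum_l|a_l|^2$ and $G=\sum_lR_l^\dagger R_l\succeq0$. Then $E=aI+R+R^\dagger+G$. By Lemma~\ref{lem:near}, $a=\tau(E)-\tau(G)\ge\tau(E)-\frac32\beta$. Since $R$ is traceless and $\|D\rho-I\|_\tau^2=c(\rho)-1$,
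\[
|\tr(R\rho)|=\bigl|\tau\bigl(R\,(D\rho-I)\bigr)\bigr|\le\|R\|_\tau\sqrt{e-1}\le2.75\,\beta .
\]
As $\tr(G\rho)\ge0$, we conclude that $\tr(E\rho)\ge a-5.5\,\beta\ge\tau(E)-7\beta$. \qed
\end{proof}

Note that the constant in Theorem~\ref{thm:rigid} does not depend on the number of qubits.

In the applications we combine $N$ signs into one bit by the following classical rule, with a parameter $\theta>0$:
\begin{equation}\label{eq:rule}
\text{on input }x\in\{\pm1\}^N,\text{ output $1$ with probability }\tfrac12+\tfrac14\sin\Bigl(\theta\sum_bx_b\Bigr),
\end{equation}
and output $0$ otherwise. If the signs are independent with means $\mu_b$, the probability of $1$ is
\begin{equation}\label{eq:prob}
\tfrac12+\tfrac14\operatorname{Im}\prod_{b=1}^N(\cos\theta+\ii\,\mu_b\sin\theta).
\end{equation}

\begin{lemma}\label{lem:bias}
Let $N\ge3$ and $0<\theta,\mu\le1/\sqrt N$. If all $\mu_b$ equal $\mu$, then (\ref{eq:prob}) is at least $\frac12+\frac3{32}N\mu\theta$.
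\end{lemma}

\begin{proof}
The product has modulus at least $\cos^N\theta\ge1-N\theta^2/2\ge1/2$. Its argument is $\varphi=N\arctan u$, where $u=\mu\tan\theta$. Since $\theta\le1/\sqrt3$, we have $\mu\theta\le u\le1.13\,\mu\theta\le1.13/N$. Hence $\arctan u\ge u-u^3/3\ge0.95\,u$, and so $0.95\,N\mu\theta\le\varphi\le1.13$. In this range $\sin\varphi\ge0.79\,\varphi$. The imaginary part is therefore at least $\frac12\cdot0.79\cdot0.95\,N\mu\theta\ge\frac38N\mu\theta$. \qed
\end{proof}

\section{Application to privacy on all states}\label{sec:all}

We begin with question (4).

\begin{theorem}\label{thm:positive}
Let $M$ be any measurement of $n$ registers that is $\epsilon$-d.p.\ on all states. Then its canonical implementation is $\alpha$-gentle on product states, with
\[
\alpha=\sqrt{1-e^{-\epsilon^2n}}\le\epsilon\sqrt n .
\]
\end{theorem}

\begin{proof}
Let $\rho$ be a product state, let $E=E_y\ne0$, and put $p=\tr(E\rho)>0$. Let $v$ be a purification of $\rho$. Then $v'=(\sqrt E\otimes I)v/\sqrt p$ purifies the state after the measurement, and $\langle v|v'\rangle=\tr(\sqrt E\rho)/\sqrt p$.

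Apply Jensen's inequality to the convex function $x^{-2}$ and to the distribution of the eigenvalues of $\sqrt E$ in the state $\rho$. It gives $\tr(E^{-1}\rho)\ge\tr(\sqrt E\rho)^{-2}$. By Theorem~\ref{thm:means},
\[
|\langle v|v'\rangle|^2\ge\frac1{\tr(E\rho)\tr(E^{-1}\rho)}\ge e^{-\epsilon^2n}.
\]
So $v$ and $v'$ are at trace distance at most $\alpha$, and the same holds after discarding the purifying system. \qed
\end{proof}

Suppose that the registers are measured separately and the results are given to a classical $\epsilon$-d.p.\ algorithm. On two adjacent states, the results outside one register have the same joint distribution, so the whole measurement is $\epsilon$-d.p.\ on all states. Thus Theorem~\ref{thm:positive} recovers the bound of \cite{AR} for such measurements.

Because the theorem places no restriction on the form of the measurement, it also applies to some entangled databases.

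\begin{corollary}
Let $M$ be $\epsilon$-d.p.\ on all states. Let $V$ be a circuit of depth $h$ made of unitary gates on two registers. Then the canonical implementation of $M$ is $2^{h+1}\epsilon\sqrt n$-gentle on the states $V\rho V^\dagger$, where $\rho$ is a product state.
\end{corollary}

\begin{proof}
If $\sigma\sim\sigma'$, then $V\sigma V^\dagger$ and $V\sigma'V^\dagger$ have the same marginal outside a set of at most $2^h$ registers. Resetting these registers one at a time leads from both states to a common one. Hence $(V^\dagger E_yV)$ is $2^{h+1}\epsilon$-d.p.\ on all states. Apply Theorem~\ref{thm:positive} to it, and use $\sqrt{V^\dagger E_yV}=V^\dagger\sqrt{E_y}\,V$. \qed
\end{proof}

It was already observed in \cite{AR} that the factor $\sqrt n$ is needed. Theorem~\ref{thm:rigid} gives a short proof that covers all implementations.

\begin{proposition}
For $n\ge3$ and $0<\epsilon\le2/\sqrt n$, some measurement of $n$ qubits is $\epsilon$-d.p.\ on all states and is not $\alpha$-gentle on product states for any $\alpha<\epsilon\sqrt n/150$.
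\end{proposition}

\begin{proof}
Measure $Z$ on each qubit and apply (\ref{eq:rule}) with $\theta=\epsilon/2$. Flipping one sign changes the output probabilities by at most $\theta/2$, and they are at least $1/4$. So the rule is $\epsilon$-d.p., and hence so is the measurement.

The state $\rho=((I+Z/\sqrt n)/2)^{\otimes n}$ has $c(\rho)=(1+1/n)^n\le e$. By Lemma~\ref{lem:bias}, outcome $0$ has probability at most $\frac12-\frac3{64}\epsilon\sqrt n$ on $\rho$, against $\frac12$ on the maximally mixed state. Theorem~\ref{thm:rigid} gives $7\alpha\ge\frac3{64}\epsilon\sqrt n$. \qed
\end{proof}

\begin{remark}
Theorem~\ref{thm:positive} does not extend to approximate differential privacy. Measure a uniformly random Pauli string $P$ on $n$ qubits, and report $P$ and the sign. Since $\sum_P\tr(P\rho)^2\le2^n$, the outcome distributions of any two states are within total variation distance $2^{-n/2}$. Yet Theorem~\ref{thm:rigid}, applied to an outcome $(P,+1)$ with $P\neq I$, to $\rho=(I-P)/2^n$ and to $\beta=4^{-n}\alpha$, forces $\alpha\ge1/14$.
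\end{remark}

The following example shows that private joint measurements arise naturally.

\begin{example}
Let $F$ be a Hamiltonian whose terms need not commute. Assume that the terms involving any given register have total norm at most $\lambda$. Measure $F$, add Cauchy noise of scale $s$, and report which of finitely many intervals contains the result.

The operator density of the noisy value $z$ is proportional to $((F-z)^2+s^2)^{-1}$. Let $F_j$ be $F$ without the terms involving register $j$. For every vector $v$, the numbers $\|(F-z+\ii s)v\|$ and $\|(F_j-z+\ii s)v\|$ are at least $s\|v\|$ and differ by at most $\lambda\|v\|$. So $(F-z)^2+s^2$ and $(F_j-z)^2+s^2$ are within a factor $(1+\lambda/s)^2$ of each other in the order $\preceq$, and the same holds for their inverses. A channel on register $j$ does not affect the expectation of a function of $F_j$. The measurement is therefore $4\lambda/s$-d.p.\ on all states, and by Theorem~\ref{thm:positive} it is $4\lambda\sqrt n/s$-gentle on product states.
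\end{example}

\section{Application to privacy on product states}\label{sec:product}

We come to the questions of \cite{AR}. The next theorem answers (1) and the corresponding parts of (3).

\begin{theorem}\label{thm:exact}
Let $k\ge1$ and $m=3^k$.
\begin{enumerate}
\item[(i)] For $n=3k$, there is a two-outcome measurement of $n$ qubits that is $3^{1-n/6}$-trivial on product states, and is not $\alpha$-gentle on product states for any $\alpha<1/14$.
\item[(ii)] For $n=3km$, there is an LOCC measurement of $n$ qubits that is $(9\log_3n)/n$-d.p.\ on product states, and is not $\alpha$-gentle on product states for any $\alpha<1/31$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the qubit block of order $m$ from Proposition~\ref{prop:blocks}. On a product state, each outcome of $B_s$ has probability between $(1-s)/2$ and $(1+s)/2$. For $s\le1/\sqrt3$ we have $\ln\frac{1+s}{1-s}\le3s$, so $B_s$ is $3s$-trivial on product states.

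(i) Take $B_s$ with $s=1/\sqrt m=3^{-n/6}$. Let $E=(I+sH)/2$ and $\rho=(I-sH)/2^n$. Then $\tau(E)=1/2$, $\tr(E\rho)=0$ and $c(\rho)=2$. Theorem~\ref{thm:rigid} with $\beta=\alpha$ gives $7\alpha\ge1/2$.

(ii) Take $m$ blocks, apply $B_{1/m}$ to each, and report all $m$ signs. Adjacent product states differ inside one block, so this is $3/m$-d.p.\ on product states, and $3/m=9k/n\le(9\log_3n)/n$. The outcome $(+1,\dots,+1)$ has the operator $E=2^{-m}(I+H/m)^{\otimes m}$. Here $\tau(E)=2^{-m}$, and $\av E_\psi\le2^{-m}e$ for every product vector. Hence (\ref{eq:beta}) holds with $\beta=2^{-m}e\alpha$. For $\rho=\omega_{-1}^{\otimes m}$, (\ref{eq:omega}) gives
\[
c(\rho)=(1+1/m)^m\le e,\qquad \tr(E\rho)=2^{-m}(1-1/m)^m\le2^{-m}/e .
\]
By Theorem~\ref{thm:rigid}, $7e\alpha\ge1-1/e$, so $\alpha>1/31$. \qed
\end{proof}

These examples do not answer question (2), because on product states their outcomes can be imitated by tossing coins. For (2) we need a measurement that extracts real information from product states.

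Take $N\ge m$ copies of a block of order $m\ge3$, and put $\theta=1/\sqrt N$. Let $M_N$ be the measurement that applies $B_\theta$ to each block and combines the $N$ signs by the rule (\ref{eq:rule}) with the same $\theta$.

\begin{theorem}\label{thm:simulation}
The measurement $M_N$ is $2/N$-d.p.\ on product states. Let $M'$ be any two-outcome measurement whose outcome probabilities are within $1/100$ of those of $M_N$ on every product state. If $M'$ is $\alpha$-gentle on product states, then
\[
\alpha\ge\frac1{400}\sqrt{\frac mN}.
\]
\end{theorem}

\begin{proof}
On a product state the signs are independent, with means $|\mu_b|\le\theta$. Altering one register changes one mean, by at most $2\theta$. All factors in (\ref{eq:prob}) have modulus at most $1$, so the outcome probabilities change by at most $\frac14\cdot2\theta\sin\theta\le1/(2N)$. They are at least $1/4$, so their ratio is at most $1+2/N$. This proves privacy.

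For $0\le t\le1$, let $f(t)$ and $g(t)$ be the probabilities that $M_N$ and $M'$, respectively, output $1$ on $\omega_t^{\otimes N}$. This state is a mixture of product vectors, so $|f(t)-g(t)|\le1/100$. By (\ref{eq:omega}), on this state the signs are independent with mean $\theta t$. Hence $f(0)=1/2$, and Lemma~\ref{lem:bias} gives $f(t)\ge\frac12+\frac3{32}t$. It follows that
\begin{equation}\label{eq:gap}
g(t)-g(0)\ge0.039\qquad\text{whenever }t\ge1-1/e .
\end{equation}

Put $r=\sqrt{m/N}\le1$. We claim that
\begin{equation}\label{eq:walk}
g\bigl(t+(1-t)r\bigr)\le g(t)+7\alpha\qquad(0\le t\le1).
\end{equation}
Indeed,
\[
\omega_t=t\,\omega_1+(1-t)\,\omega_0,\qquad \omega_{t+(1-t)r}=t\,\omega_1+(1-t)\,\omega_r .
\]
Expand the $N$-th tensor powers, and decompose $\omega_1$ into product vectors. The two states become mixtures, with the same weights, of
\[
|\phi\rangle\langle\phi|\otimes\omega_0^{\otimes(N-|S|)}\qquad\text{and}\qquad
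|\phi\rangle\langle\phi|\otimes\omega_r^{\otimes(N-|S|)},
\]
where $S$ is a set of blocks and $\phi$ is a product vector on $S$. It suffices to compare the two states for fixed $S$ and $\phi$. If $S$ contains all the blocks, they are equal.

Otherwise, let $\calk'_0$ be the map for outcome $0$ in a gentle implementation of $M'$, and define a map on the qubits outside $S$ by
\[
\calk(\sigma)=\tr_S\,\calk'_0\bigl(|\phi\rangle\langle\phi|\otimes\sigma\bigr).
\]
It is completely positive. It satisfies (\ref{eq:beta}) with $\beta=\alpha$, because discarding $S$ does not increase the trace norm. The state $\omega_0^{\otimes(N-|S|)}$ is maximally mixed, and by (\ref{eq:omega}),
\[
c\bigl(\omega_r^{\otimes(N-|S|)}\bigr)\le(1+r^2/m)^N=(1+1/N)^N\le e .
\]
By Theorem~\ref{thm:rigid}, passing from the first state to the second lowers the probability of outcome $0$ by at most $7\alpha$. This proves (\ref{eq:walk}).

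Start from $t=0$ and apply (\ref{eq:walk}) $L=\lceil1/r\rceil\le2/r$ times. We arrive at $t=1-(1-r)^L\ge1-1/e$, with $g(t)-g(0)\le14\alpha/r$. Together with (\ref{eq:gap}) this gives $\alpha\ge0.039\,r/14\ge r/400$. \qed
\end{proof}

Two choices of $N$ answer question (2) and the rest of question (3).

\begin{corollary}\label{cor:simulation}
For infinitely many $n$ there is a two-outcome measurement of $n$ qubits that is $\epsilon$-d.p.\ on product states with $\epsilon\le(6\log_3n)/n$, and such that no measurement approximating it within $1/100$ on product states is $\alpha$-gentle on them with $\alpha<1/400$. The same holds for an LOCC measurement, with $n^{-1/4}/400$ in place of $1/400$. If larger registers are allowed, both statements hold with $\epsilon=6/n$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:simulation} with $N=m$ for the first statement. For the second take $N=m^2$. Then $\theta=1/m$, so $M_N$ is LOCC, and $\sqrt{m/N}=N^{-1/4}\ge n^{-1/4}$. The qubit blocks of Proposition~\ref{prop:blocks} give $n=3kN$ with $k\le\log_3n$. The blocks with three registers give $n=3N$. In both cases $\epsilon=2/N$. \qed
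\end{proof}

In all these cases $\epsilon\sqrt n=O(\log n/\sqrt n)$, which is of smaller order than the unavoidable damage.

The privacy level $1/n$ cannot be improved. Any two product states are joined by a path of at most $n$ adjacent pairs. So if $M$ is $\epsilon$-d.p.\ on product states, its outcome distributions on them are all within total variation distance $1-e^{-\epsilon n}\le\epsilon n$ of a fixed one. Sampling from that distribution approximates $M$ within $\epsilon n$ and causes no damage at all. In the same way, an $\epsilon$-trivial measurement can be approximated within $\epsilon$.

\section{Related work}\label{sec:related}

The closest work is that of Aaronson and Rothblum \cite{AR}, from which we take the definitions and the questions. They also showed that privacy on product states does not imply privacy on all states. Their proof of gentleness goes through a classical statement, namely that the output of a private algorithm barely changes a product prior. This is why it is tied to measuring the registers separately. Theorem~\ref{thm:means} replaces that statement by an operator inequality. To the best of our knowledge, questions (1)--(4) had not been answered before.

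Butucea, Johannes and Stein \cite{BJS} studied gentle measurements in quantum statistics, and sharpened the relation between gentleness and privacy for a single system. Applied to the database as a whole, a single-system bound gives damage of order $\epsilon n$. Theorem~\ref{thm:positive} gives $\epsilon\sqrt n$. Other formulations of quantum differential privacy were developed by Zhou and Ying \cite{ZY} and by Hirche, Rouz\'e and Stilck Fran\c{c}a \cite{HRF}.

Alvim et al.\ \cite{AACP} used the symmetries of the adjacency graph to bound the min-entropy leakage and the utility of classical mechanisms. They do not consider quantum data or disturbance. We borrow their strategy of averaging and then reasoning by distance for Proposition~\ref{prop:distance}, but none of their theorems.

Several ingredients of our proofs are known. The argument in Lemma~\ref{lem:step} is the usual proof of the Kantorovich inequality, whose matrix form is in \cite{MO}. Averaging over one register at a time was used by De Palma, Marvian, Trevisan and Lloyd \cite{DMTL} for the concentration of Lipschitz observables. Privacy gives multiplicative rather than additive control, and we need this in order to treat every outcome, however unlikely. The numbers $w_d$ are the weight enumerators of Shor and Laflamme \cite{SL}, and the fact that local averaging reduces a channel to its weight distribution was exploited by Emerson et al.\ \cite{Em}.

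Observables that are exponentially smaller on product states than on entangled ones are also well known. Roy \cite{Roy} showed this for the Mermin operators, and Gross, Flammia and Eisert \cite{GFE} showed a related effect for random states. Our blocks are of this kind. Their additional property $H^2=mI$ makes them large on every vector.

\section{Conclusion and future work}

We have determined what becomes of the implication from privacy to gentleness when the measurement is arbitrary. Under privacy on product states it fails, both for exact implementations and for approximations, and already for LOCC measurements. Under privacy on all states it holds, with damage at most $\epsilon\sqrt n$.

Two further questions remain. We do not know whether the damage $n^{-1/4}$ in Corollary~\ref{cor:simulation} is the largest that an LOCC measurement with this privacy can force. We also do not know whether every measurement that is $\alpha$-gentle on product states can be approximated on them by one that is $O(\alpha)$-d.p.\ on all states. That would be a converse to Theorem~\ref{thm:positive}.

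\end{document}
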